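\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks=true}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\lspan}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Retractional bases in nets]{Retractional bases in nets of reflexive and dual Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every net in a separable reflexive Banach space has a retractional basis. Thus its Lipschitz free space has a Schauder basis whose projections come from Lipschitz retractions of the net. The same holds in separable dual spaces, in spaces with a separable dual, and in spaces with the commuting bounded approximation property, in particular in all spaces with an FDD. Neither a copy of $c_0$ nor the approximation property is required.

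For a net $N$ in an arbitrary separable Banach space, we prove that $\F(N)$ has the bounded approximation property if and only if $N$ is an increasing union of finite sets which are uniformly Lipschitz retracts of $N$.
\end{abstract}

\maketitle

\section{Introduction}

The Lipschitz free space $\F(M)$ turns Lipschitz maps on a metric space $M$ into linear operators. Its approximation properties are therefore tied to the possibility of mapping $M$ onto small subsets of itself. The case of a net $N$ in a separable Banach space $X$ is of special interest, because $N$ retains exactly the large scale geometry of $X$. Kalton \cite{Kal12} proved that $\F(N)$ has the bounded approximation property (BAP) when $X$ has the BAP, when $X^*$ is separable, and when $X$ is a dual space. He asked whether this is always so. A recent preprint \cite{OAI26} gives a negative answer.

A retractional basis of $N$, defined below, gives much more than the BAP. It is a structure on the net itself, and it produces a Schauder basis of $\F(N)$. H\'ajek and Novotn\'y \cite{HN17} constructed one for nets in $c_0$ and in separable $C(K)$-spaces. H\'ajek and Medina \cite{HM22} did so for the $(a,b)$-nets of finite dimensional spaces, with the dimension free constant
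\begin{equation}\label{HMconst}
\Big(\frac{2b}{a}+1\Big)\Big(\frac{4b}{a}+1\Big)\Big(\frac{156b}{a}+2\Big).
\end{equation}
In the same paper they treated spaces with a Schauder basis which contain $c_0$, and spaces with a $c_0$-like finite dimensional decomposition (FDD). They added the separable $\mathcal L_\infty$-spaces in \cite{HM23a}. In infinite dimensions these arguments quantize coordinates, and they rely on a $c_0$ or $\ell_\infty$ structure. To our knowledge no retractional basis was known for a net in any infinite dimensional reflexive space, $\ell_2$ included.

We remove the $c_0$ assumption, and we also dispense with coordinates. Our main result (Theorem \ref{main} and Corollary \ref{cormain}) is that every $(a,b)$-net in a separable Banach space $X$ has a $K\frac ba$-retractional basis in each of the following cases.
\begin{itemize}
\item $X$ is a dual space, or $X^*$ is separable. Here $K$ is an absolute constant.
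\item $X$ has the commuting $\lambda$-bounded approximation property, or merely its version for compact operators. Here $K$ depends only on $\lambda$.
\end{itemize}
The first case covers all separable reflexive spaces, including those without the approximation property. The second covers all spaces with an FDD or with the metric approximation property. All the classes of spaces listed in the previous paragraph are included, and the cubic bound \eqref{HMconst} becomes linear.

Our second result (Theorem \ref{general}) makes no assumption on the separable space $X$. It says that $\F(N)$ has the BAP if and only if $N$ can be exhausted by finite sets which are uniformly Lipschitz retracts of $N$. In this generality we cannot make the retractions commute, see Remark \ref{open}.

We now fix the terminology. All spaces are real and nonzero. A set $N\subset X$ is an \emph{$(a,b)$-net} if distinct points of $N$ are at distance at least $a$, and every point of $X$ is within $b$ of a point of $N$. Since $X$ is connected, necessarily $a\le 2b$.

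\begin{definition}
A \emph{$K$-retractional basis} of a countable metric space $M$ consists of an enumeration $(x_n)$ of $M$ and of $K$-Lipschitz retractions $\varphi_n$ of $M$ onto $\{x_1,\dots,x_n\}$ such that $\varphi_m\varphi_n=\varphi_{\min(m,n)}$ for all $m,n$.
\end{definition}

By \cite{HN17}, the linearizations of the $\varphi_n$ are then the projections of a Schauder basis of $\F(M)$ with constant at most $K$. We call a map $f$ between subsets of normed spaces \emph{$L$-coarse} if
$$\|f(x)-f(x')\|\le L(\|x-x'\|+1)\qquad\text{for all }x,x'.$$

The paper is organized as follows. Section \ref{chains} reduces the problem to finding commuting coarse retractions onto relatively compact subsets of $X$. Section \ref{approx} isolates the nonlinear approximation property that we use, and verifies it for the spaces above. The maps it provides are not idempotent. In Section \ref{cones} we turn them into retractions, by using one extra coordinate as a counter. In Section \ref{towers} we stack the resulting cones, and show that the Lipschitz constants do not accumulate. For general facts on free spaces and on approximation properties the reader may consult \cite{GK03} and \cite{Cas01}.

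\section{Chains of retractions}\label{chains}

\begin{definition}
Let $L\ge1$. An \emph{$L$-chain} in $X$ consists of relatively compact sets $S_0\subset S_1\subset\cdots$, with $S_0$ a singleton and $S=\bigcup_jS_j$ dense in $X$, and of $L$-coarse retractions $\Phi_j$ of $S$ onto $S_j$ such that
$$\Phi_i\Phi_j=\Phi_{\min(i,j)},\qquad \|\Phi_{j+1}x-\Phi_jx\|\le L\qquad(x\in S,\ i,j\ge0).$$
\end{definition}

In the next proof, points are inserted one at a time between two consecutive layers as in \cite{HM22}. The last step is the idea behind the Lipschitz equivalence of all nets of an infinite dimensional space \cite{LMP00}.

\begin{prop}\label{discrete}
If an infinite dimensional Banach space $X$ has an $L$-chain, then every $(a,b)$-net $N$ of $X$ has a $27L\frac ba$-retractional basis.
\end{prop}

\begin{proof}
Rescale $N$ so that $b=1$. Choose maps $\nu_j:S_j\to S_j$ with finite range and $\|\nu_jx-x\|\le1$. Let $\mathcal T$ be the tree of all finite sequences
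$$t=(\nu_0\Phi_0x,\dots,\nu_j\Phi_jx),\qquad x\in S,\ j\ge0.$$
We call $j$ the level of $t$, and write $\omega(t)$ for the last entry of $t$. Each level is finite, and level $0$ has one node. Let $t|i$ be the truncation of $t$ to level $i$, with $t|i=t$ if $i\ge j$. Then
\begin{equation}\label{trunc}
\|\omega(t|i)-\Phi_i\omega(t)\|\le 2L+1 .
\end{equation}
Indeed, for $i\ge j$ the left side vanishes. For $i<j$ we use $\|\omega(t)-\Phi_jx\|\le1$, which gives $\|\Phi_i\omega(t)-\Phi_ix\|\le 2L$.

Enumerate $\mathcal T$ level by level. Let $\varphi_m(t)$ be the longest truncation of $t$ which is among the first $m$ nodes. These are retractions with $\varphi_m\varphi_n=\varphi_{\min(m,n)}$. If the $m$-th node has level $i$, then $\varphi_m(t)$ is $t|i$ or $t|(i-1)$. So \eqref{trunc} yields
\begin{equation}\label{close}
\|\omega(\varphi_mt)-\Phi_i\omega(t)\|\le 3L+1\le4L .
\end{equation}

Every ball of radius $2$ contains $\omega(t)$ for infinitely many $t$, because $S$ is dense. Every ball of radius $3$ contains infinitely many points at mutual distances greater than $2$, so every ball of radius $4$ contains infinitely many points of $N$. A back and forth argument gives a bijection $\chi:\mathcal T\to N$ with $\|\chi(t)-\omega(t)\|\le4$. By \eqref{close}, for distinct $x,x'\in N$,
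$$\|\chi\varphi_m\chi^{-1}x-\chi\varphi_m\chi^{-1}x'\|\le L(\|x-x'\|+25)\le \frac{27L}{a}\|x-x'\|.\qedhere$$
\end{proof}

In finite dimensions we start from the theorem of H\'ajek and Medina.

\begin{prop}\label{finite}
There is an absolute constant $K$ such that every $(a,b)$-net $N$ of a finite dimensional space has a $K\frac ba$-retractional basis.
\end{prop}

\begin{proof}
Let $N'$ be a maximal $b$-separated subset of $N$. It is a $(b,2b)$-net, so by \eqref{HMconst} it has a $K'$-retractional basis $(x_m),(\varphi_m)$ with $K'$ absolute. Take a retraction $\nu:N\to N'$ with $\|\nu x-x\|\le b$. Its fibres are finite. Enumerate $N$ fibre by fibre, starting the $m$-th fibre with $x_m$. Retract $N$ onto an initial segment which ends in the $m$-th fibre by sending every point $x$ outside the segment to $\varphi_m\nu x$. These retractions commute as required, and each is within $b$ of the corresponding $\varphi_m\nu$. Hence they are $\big(K'+(2K'+2)\frac ba\big)$-Lipschitz.
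\end{proof}

\section{Coherent approximations}\label{approx}

Let $Z$ be a linear subspace of $X^*$. A \emph{$Z$-seminorm} is a seminorm of the form $p(x)=\max_{i\le n}|f_i(x)|$ with $f_1,\dots,f_n\in Z\cap B_{X^*}$. In particular $p\le\|\cdot\|$.

\begin{definition}\label{coherent}
Let $\lambda\ge1$. A Banach space $X$ is \emph{coherently $\lambda$-approximable} if there is a subspace $Z\subset X^*$ with the following property. For every finite dimensional $F\subset X$, every $Z$-seminorm $q$ and every $\eta>0$, there are a $Z$-seminorm $p$ and a map $g:B_X\to X$ with finite range such that
\begin{enumerate}
\item[(A1)] $\|g(x)-g(x')\|\le\lambda p(x-x')+\eta$ for $x,x'\in B_X$,
\item[(A2)] $\|g(x)-x\|\le\eta$ for $x\in B_F$,
\item[(A3)] $q(g(x)-x)\le\eta$ for $x\in B_X$.
\end{enumerate}
If we only ask for (A1) and (A2), with $\|\cdot\|$ in place of $p$, we say that $X$ is \emph{coarsely $\lambda$-approximable}.
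\end{definition}

By rescaling, the unit balls may be replaced by balls of any radius. It also suffices to find $g$ with totally bounded range. Coherence means that the functionals read by one approximation can be preserved by the next one.

Parts (1) and (2) below refine Kalton's theorem \cite{Kal12} that these spaces are approximable. We give proofs because we need the seminorms.

\begin{prop}\label{examples}
Let $X$ be a separable Banach space.
\begin{enumerate}
\item If $X$ is a dual space, then it is coherently $1$-approximable.
\item If $X^*$ is separable, then $X$ is coherently $\lambda_0$-approximable, where $\lambda_0$ is an absolute constant.
\item If the identity of $X$ is the pointwise limit of commuting compact operators $T_n$ with $\|T_n\|\le\lambda$, then $X$ is coherently $\lambda$-approximable.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $Z$ be the predual and let $B$ be $B_X$ with the weak$^*$ topology, a compact metrizable space. Let $\mathcal C$ be the convex set of weak$^*$-to-norm continuous maps $g:B\to B$ which fix $B_F$ pointwise. For $g\in\mathcal C$ put
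$$u_g(x,x')=\max\big\{\|g(x)-g(x')\|-\|x-x'\|,\ q(g(x)-x)\big\}\in[0,2].$$
This function is upper semicontinuous on $B\times B$, and it is convex in $g$.

Let $\mu$ be a Borel probability on $B\times B$. As $X$ is separable, the weak$^*$ and norm Borel sets of $B$ coincide. So there is a norm compact set $K$, with $B_F\subset K\subset B$, such that $\mu(K\times K)$ is as close to $1$ as we wish. The two topologies agree on $K$. By Dugundji's theorem \cite{Dug51}, the identity of $K$ extends to a continuous map from $B$ into the convex hull of $K$. This map $g$ is in $\mathcal C$, and $u_g=0$ on $K\times K$. Hence $\inf_g\int u_g\,d\mu=0$ for every $\mu$.

The function $(g,\mu)\mapsto\int u_g\,d\mu$ is convex in $g$, and it is affine and upper semicontinuous on the compact convex set of probabilities. By the minimax theorem \cite{Fan53}, some $g\in\mathcal C$ has $\max u_g<\eta$. It has compact range and satisfies (A2) and (A3). As $p$ runs through the $Z$-seminorms, the sets
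$$\{(x,x'):\|g(x)-g(x')\|<p(x-x')+\eta\}$$
form a directed open cover of $B\times B$. One of them is all of $B\times B$, which is (A1).

(2) We take $Z=X^*$. By Zippin's theorem \cite{Zip88}, $X$ embeds into a space $Y$ with a shrinking basis. After renorming $Y$ we may assume that $X\subset Y$ isometrically. Let $P_n$ be the basis projections, $\lambda=\sup\|P_n\|$, and let $Q:Y\to Y/X$ be the quotient map.

For $f\in X^\perp$ we have $\|(P_n^*f)|_X\|\le\|P_n^*f-f\|\to0$. So the functions $(x^{**},f)\mapsto x^{**}((P_n^*f)|_X)$ tend to $0$ pointwise on the weak$^*$ compact set $B_{X^{**}}\times B_{X^\perp}$. They are continuous and uniformly bounded, hence weakly null. By Mazur's theorem, for every $n_0$ some convex combination $T$ of the $P_n$, $n\ge n_0$, satisfies $\|QT|_X\|<\eta$. For $x\in B_X$ choose $g(x)\in X$ within $2\eta$ of $Tx$, in such a way that $g$ has finite range. Since $T$ has finite rank, there is an $X^*$-seminorm $p$ with $\|Tx\|\le\lambda p(x)+\eta\|x\|$ on $X$. Extend the functionals defining $q$ to $Y$, and use again that the basis is shrinking. We see that for large $n_0$ conditions (A1)--(A3) hold, with $6\eta$ in place of $\eta$.

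The property with $Z=X^*$ passes to $1$-complemented subspaces, with the same $\lambda$. An $\ell_2$-sum of a sequence of spaces with separable duals has a separable dual. Hence the constants $\lambda$ needed for different $X$ are bounded.

(3) Let $Z$ be the span of the ranges of the $T_m^*$. Since $T_m$ is compact, $\|T_mT_n-T_m\|=\|T_nT_m-T_m\|\to0$ as $n\to\infty$. So $\|T_n^*f-f\|\to0$ for $f\in Z$, and $g=T_n$ satisfies (A2) and (A3) for large $n$. A finite $\frac{\eta}{2\lambda}$-dense subset of $\lambda^{-1}T_n^*(B_{X^*})$ defines a seminorm $p$ for which (A1) holds.
\end{proof}

We next make the approximations commute exactly with dilations and with translations by $F$. This is done by the usual averaging over an amenable group.

\begin{lemma}\label{normal}
Let $X$ be coherently $\lambda$-approximable. For every finite dimensional $F\subset X$, every $Z$-seminorm $q$ and every $\zeta>0$, there are a $Z$-seminorm $p$ and a map $g$ from $X$ into a finite dimensional subspace of $X$ such that, for all $x,x'\in X$,
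\begin{enumerate}
\item[(i)] $g(tx+f)=tg(x)+f$ whenever $t\ge0$ and $f\in F$,
\item[(ii)] $q(g(x)-x)=0$,
\item[(iii)] $\|g(x)-g(x')\|\le\lambda p(x-x')+\zeta(\|x\|+\|x'\|)$.
\end{enumerate}
If $X$ is coarsely $\lambda$-approximable, the same holds with $q=0$ and $p=\|\cdot\|$.
\end{lemma}

\begin{proof}
One proof serves for both statements. Let $0<\eta<1$. The constants in $O(\eta)$ will depend only on $\lambda$ and $q$.

The maps $x\mapsto tx+f$, with $t>0$ and $f\in F$, form a solvable group $G$, which is therefore amenable as a discrete group. Take a finite set $\Sigma\subset G$ whose parameters $(t,f)$ form an $\eta$-dense subset of $[0,1]\times3B_F$. Take a finite nonempty $\Omega\subset G$ with $|\Omega\sigma\mathbin\triangle\Omega|\le\eta|\Omega|$ for $\sigma\in\Sigma$. Apply Definition \ref{coherent} on a sufficiently large ball and with a sufficiently small error. We obtain $p$ and $g_0$ such that $g_\tau=\tau^{-1}g_0\tau$ satisfies (A1)--(A3) on $5B_X$, with error $\eta$, for all $\tau\in\Omega\cup\Omega\Sigma$. In particular $\|g_\tau\|\le7\lambda$ on $5B_X$.

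The average $\hat g$ of the $g_\tau$, $\tau\in\Omega$, has finite range and satisfies the same conditions. Since $g_\tau\sigma=\sigma g_{\tau\sigma}$, we have $\|\hat g(\sigma x)-\sigma\hat g(x)\|\le7\lambda\eta$ for $\sigma\in\Sigma$ and $x\in2B_X$. Together with (A1) this gives
\begin{equation}\label{almostinv}
\|\hat g(tx+f)-t\hat g(x)-f\|=O(\eta)\qquad(0\le t\le1,\ f\in3B_F,\ x\in2B_X).
\end{equation}

In each coset $\xi\in X/F$ of norm one choose a point $x_\xi\in 2B_X$, and put
$$g_1(tx_\xi+f)=t\hat g(x_\xi)+f\qquad(t\ge0,\ f\in F).$$
This defines $g_1$ on $X$, and $g_1$ satisfies (i). If $\|tx_\xi+f\|\le1$, then $t\le1$ and $\|f\|\le3$. So $\|g_1-\hat g\|=O(\eta)$ on $B_X$ by \eqref{almostinv}.

Let $P$ be a linear projection on $X$ whose kernel is $\ker q$, and put $g(x)=g_1(x)+P(x-g_1(x))$. Then $g$ satisfies (i) and (ii), and its range spans a finite dimensional space. Since $\|Px\|$ is at most a constant times $q(x)$, condition (A3) gives $\|g-\hat g\|=O(\eta)$ on $B_X$. So $g$ satisfies (A1) with error $O(\eta)$. For small $\eta$ this implies (iii) by homogeneity.
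\end{proof}

\section{Retractions onto cones}\label{cones}

Applying an approximation $g$ twice is not the same as applying it once. We get around this by adding a coordinate $s$ which counts the steps. Each step uses a new approximation, which is equivariant with respect to the ranges of all those used before. The weights which appear were suggested by the retractions onto diamonds in \cite{HM23b}.

In this section $(Y,|\cdot|)$ is a normed space, $\lambda\ge1$ and $H\in\N$. We are given finite dimensional subspaces $F_H\subset\dots\subset F_1\subset F_0$ of $Y$, and maps $g_k:Y\to F_{k-1}$, $1\le k\le H$, such that
\begin{equation}\label{hyp}
\begin{aligned}
g_k(ty+f)&=tg_k(y)+f\qquad(t\ge0,\ f\in F_k),\\
|g_k(y)-g_k(y')|&\le\lambda|y-y'|+(|y|+|y'|)/H .
\end{aligned}
\end{equation}
Put $d_k(y)=y-g_k(y)$, and let $\delta_k(y)$ be the distance from $y$ to $F_k$. It is nondecreasing in $k$. We have $d_k(ty+f)=td_k(y)$ for $t\ge0$ and $f\in F_k$. Subtracting from $y$ and $y'$ a point of $F_k$ nearest to $y$, we get
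\begin{equation}\label{dk}
|d_k(y)|\le3\lambda\delta_k(y),\qquad |d_k(y)-d_k(y')|\le3\lambda|y-y'|+2\delta_k(y)/H .
\end{equation}

We give $Y\times\R$ the norm $|(y,s)|=|y|+|s|$. Let $(y,s)\in Y\times[0,H]$ and $k=\lfloor s\rfloor$. Call this point \emph{terminal} if $k=0$ or $y\in F_k$. Define a map $P$ on $Y\times[0,H]$ which fixes the terminal points and is otherwise given by
$$P(y,s)=\Big(y-\frac{d_k(y)}{\max\{\delta_k(y),1\}},\ s-1\Big).$$
By \eqref{dk}, one step changes $y$ by at most $3\lambda$. Let $\psi(\xi)\le H$ be the number of steps after which the point $\xi$ becomes terminal, and set
$$R_j(\xi)=P^{(\psi(\xi)-j)_+}(\xi)\qquad(j\ge0).$$
Then $R_j$ is a retraction onto $\{\psi\le j\}$, and $R_iR_j=R_{\min(i,j)}$.

\begin{lemma}\label{flow}
There is $\Lambda\ge1$, depending only on $\lambda$, such that every $R_j$ is $\Lambda$-coarse.
\end{lemma}

\begin{proof}
We first compute the orbit of $\xi=(y,s)$. Let $m=\lfloor s\rfloor$ and write $\delta_k=\delta_k(y)$. With the convention $1/0=\infty$, define
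$$w_m=1,\qquad \mu_k=\min\{w_k,1/\delta_k\},\qquad w_{k-1}=w_k-\mu_k\qquad(k=m,\dots,1),$$
and for $0\le k\le m$ put
$$y_k=y-\sum_{k<j\le m}\mu_jd_j(y)=w_ky+\sum_{k<j\le m}\mu_jg_j(y),\qquad \ell_k=w_k\delta_k .$$
The last sum lies in $F_k$. Hence $\delta_k(y_k)=\ell_k$ and $d_k(y_k)=w_kd_k(y)$. If $\ell_k>0$, it follows that $d_k(y_k)/\max\{\ell_k,1\}=\mu_kd_k(y)$. If $\ell_k=0$, then $\mu_jd_j(y)=0$ for all $j\le k$. By induction, $y_k$ is the first coordinate of $P^{m-k}\xi$, and $m-\psi(\xi)$ is the largest $k$ with $\ell_k=0$ or $k=0$. Moreover
\begin{equation}\label{decr}
\ell_{k-1}\le(w_k-\mu_k)\delta_k=(\ell_k-1)_+ .
\end{equation}

Let $\xi'=(y',s')$ be a second point, and use primes for its data. Assume first that $\lfloor s'\rfloor=m$, and put $\Delta=|y-y'|$, so that $|\delta_k-\delta_k'|\le\Delta$. We claim that
\begin{equation}\label{ell}
|\ell_k-\ell'_k|\le\Delta\qquad(0\le k\le m).
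\end{equation}
By symmetry it suffices to bound $\ell_k'$ from above, and we may suppose that $\ell_k'>0$ and $\Delta>0$. Then $w_k'>0$, so for $j>k$
$$\mu_j'=\frac1{\delta_j'}\ge\frac{\mu_j\delta_j}{\delta_j+\Delta}\ge\mu_j\frac{\delta_k}{\delta_k+\Delta}.$$
Summing over $j$ we get $(1-w_k')(\delta_k+\Delta)\ge(1-w_k)\delta_k$. Therefore $\ell_k'\le w'_k(\delta_k+\Delta)\le\ell_k+\Delta$, as claimed. From \eqref{decr} and \eqref{ell} we conclude that
\begin{equation}\label{psi}
|\psi(\xi)-\psi(\xi')|\le\Delta+1 .
\end{equation}

Next we show that
\begin{equation}\label{weights}
\sum_{j=1}^m(\mu_j-\mu_j')_+\,\delta_j\le2\Delta+1 .
\end{equation}
Let $l$ be the largest index with $\ell'_l\le1$, or $l=0$ if there is none. For $j>l$ we have $\mu_j'=1/\delta_j'$, so $(\mu_j-\mu_j')\delta_j\le1-\delta_j/\delta_j'\le\Delta\mu_j'$. These terms contribute at most $\Delta$. If $l\ge1$, the other terms contribute at most $\sum_{j\le l}\mu_j\delta_j\le\ell_l\le1+\Delta$, by \eqref{ell}. This proves \eqref{weights}.

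Now write $\mu_jd_j(y)-\mu_j'd_j(y')$ as
$$\min\{\mu_j,\mu_j'\}\big(d_j(y)-d_j(y')\big)+(\mu_j-\mu'_j)_+d_j(y)-(\mu_j'-\mu_j)_+d_j(y').$$
We use \eqref{dk}, the bounds $\sum\mu_j\le1$ and $\mu_j\delta_j\le1$, and \eqref{weights} together with its symmetric version. They give
$$|y_k-y_k'|\le\Delta+(3\lambda\Delta+2)+6\lambda(2\Delta+1)\le16\lambda(\Delta+1).$$
By \eqref{psi}, the second coordinates of $P^u\xi$ and $P^u\xi'$ differ by at most $\Delta+2$. So $|P^u\xi-P^u\xi'|\le18\lambda(\Delta+1)$ for every $u\ge0$. Each step has length at most $4\lambda$, and another application of \eqref{psi} yields
\begin{equation}\label{samefloor}
|R_j\xi-R_j\xi'|\le22\lambda(\Delta+1).
\end{equation}

In general we may assume that $\lfloor s'\rfloor=m-i$ with $0\le i\le|s-s'|+1$. Let $\bar\xi=(y_{m-i},s-i)$. If $\psi(\xi)\ge i$, then $\bar\xi=P^i\xi$. Otherwise $\bar\xi$ is a terminal point within $i$ of $P^i\xi$. In both cases $|\xi-\bar\xi|\le5\lambda i$ and $|R_j\xi-R_j\bar\xi|\le5\lambda i$. It remains to apply \eqref{samefloor} to $\bar\xi$ and $\xi'$.
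\end{proof}

We also need radial retractions. For a norm $\|\cdot\|$ and $r\ge0$, let $\rad(z,r)=\theta z$, where $\theta=\min\{1,r/\|z\|\}$, with $\theta=1$ if $z=0$. Then
\begin{equation}\label{radial}
\|\rad(z,r)-\rad(z',r')\|\le2\theta\|z-z'\|+|r-r'| .
\end{equation}
Changing the radius costs at most $|r-r'|$, so it is enough to check the case $r=r'>0$. Put $c=\max\{r,\|z\|\}$ and $c'=\max\{r,\|z'\|\}$. Then $\theta=r/c$, $\theta'=r/c'$, and $|\theta-\theta'|\,\|z'\|\le\theta|c-c'|\le\theta\|z-z'\|$, which gives \eqref{radial}.

\section{Towers of cones}\label{towers}

Let $X$ be a separable, infinite dimensional, coherently $\lambda$-approximable space. By (A1) and (A2), the norm $\sup\{|f(x)|:f\in Z\cap B_{X^*}\}$ lies between $\|x\|/\lambda$ and $\|x\|$. Definition \ref{coherent} still holds for it, with the same $\lambda$ and the same $Z$-seminorms. We pass to this norm. Then on any given finite dimensional subspace some $Z$-seminorm dominates $\frac12\|\cdot\|$. With $\Lambda$ from Lemma \ref{flow}, fix
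$$\eps=\frac1{2200\Lambda},\qquad A=\frac{3\lambda}\eps,\qquad \kappa=\frac{\eps}{13\Lambda A}.$$

Let $(x_n)_{n\ge1}$ be dense in $X$. We construct by induction finite dimensional subspaces $E_n$, bounded sets $D_n\subset E_n$, vectors $v_n\in E_n$, increasing $Z$-seminorms $p_n$, and norms $\|\cdot\|_n$ with $\|\cdot\|\le\|\cdot\|_n\le13\|\cdot\|$. We start with $E_0=D_0=\{0\}$, $v_0=0$, $p_0=0$ and $\|\cdot\|_0=\|\cdot\|$. Let $n\ge1$ and $F=E_{n-1}+\R x_n$.

\smallskip
\emph{The axis.} Take a $Z$-seminorm $q\ge p_{n-1}$ which dominates $\frac12\|\cdot\|$ on $F$, and a unit vector $e_n\in\ker q$. For $f\in F$ we have $\|e_n-f\|\ge\max\{\|f\|/2,1-\|f\|\}\ge1/3$. Take a $Z$-seminorm $q'$ which dominates $\frac12\|\cdot\|$ on $F+\R e_n$. The Hahn--Banach theorem gives a functional $h_n$ with $h_n(e_n)=1$, $h_n|_F=0$ and $|h_n|\le6q'$. It vanishes on $\ker q'$, so $h_n\in Z$. Put
$$Y_n=\ker h_n,\qquad \pi_nx=x-h_n(x)e_n,\qquad \|x\|_n=\|\pi_nx\|+|h_n(x)| .$$
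Note that $\|h_n\|\le6$, $\|\pi_n\|\le7$ and $e_n\in\ker p_{n-1}$. Choose $H_n\in\N$ with
$$\|u\|_{n-1}\le\kappa(H_n-1)\qquad\text{for all }u\in D_{n-1}\cup\{x_n+v_{n-1}\},$$
and let $v_n=v_{n-1}+H_ne_n$.

\smallskip
\emph{The approximations.} Let $F^n_{H_n}=F$. For $k=H_n,\dots,1$ in turn, apply Lemma \ref{normal} to the subspace $F_k^n$, the seminorm $\max\{p_{n-1},|h_n|/6\}$ and $\zeta=\eps/H_n$. The resulting map $g_k$ sends $Y_n$ into itself, by (ii). Let $F^n_{k-1}=F^n_k+\lspan g_k(Y_n)$. Finally put $E_n=F_0^n+\R e_n$. Let $p_n$ be a $Z$-seminorm which dominates $p_{n-1}$, $|h_n|/6$ and the $H_n$ seminorms provided by Lemma \ref{normal}, and which dominates $\frac12\|\cdot\|$ on $E_n$.

We equip $Y_n$ with the norm
$$|y|=A\max\{p_n(y),\eps\|y\|\},\qquad\text{so that}\qquad 3\lambda\|y\|\le|y|\le A\|y\| .$$
The maps $g_k$ satisfy \eqref{hyp} for this norm. Hence Lemma \ref{flow} applies, with a constant $\Lambda$ which does not depend on $\eps$. We identify $(y,s)$ with $y+se_n$. One step of $P$ changes $y$ by at most $1$ in the norm $\|\cdot\|$.

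\smallskip
\emph{The cone.} Let
$$D_n=\big\{y+se_n:\ 0\le s\le H_n,\ y\in F^n_{\lfloor s\rfloor},\ \|y\|_{n-1}\le\kappa(s-1)_+\big\}.$$
This completes the induction. The set $D_n$ contains $D_{n-1}+H_ne_n$ and $x_n+v_n$. Thus the sets $C_n=D_n-v_n$ are relatively compact and increasing, and $x_n\in C_n$.

\smallskip
For $n\ge1$ and $j\ge0$ we define three maps. For $y\in Y_n$ let
\begin{align*}
\alpha_j(y+se_n)&=y+\max\{-j,\min\{s,H_n+j\}\}\,e_n,\\
\beta_j(y+se_n)&=R_j(y,s)\qquad\qquad(0\le s\le H_n),\\
\gamma_j(y+se_n)&=\rad\big(y,\kappa(s-1)_++j\big)+se_n ,
\end{align*}
where $\rad$ refers to $\|\cdot\|_{n-1}$. The maps $\beta_j$ preserve the strip $0\le s\le H_n$. The maps $\gamma_j$ preserve this strip and the set of terminal points. It follows that
$$Q_n=\gamma_0\beta_0\alpha_0$$
is a retraction of $X$ onto $D_n$. For $n=0$, let $\alpha_j$ and $\beta_j$ be the identity and let $\gamma_j$ be the radial retraction onto $jB_X$, so that $Q_0=0$.

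Each of the three families has the following properties.
\begin{enumerate}
\item[(M1)] It consists of retractions, and the composition of the $i$-th and the $j$-th is the one with index $\min(i,j)$. Consecutive ones differ by at most $2$. They are coarse with a constant depending only on $\lambda$, and on a given bounded set they equal the identity for large $j$.
\item[(M2)] The maps do not increase $\|\cdot\|_n$, and they send each $u$ into $[0,1]u+E_n$.
\item[(M3)] For $n\ge1$, the maps send each $u$ into $[0,1]u+\ker p_{n-1}$.
\end{enumerate}
Here (M1) follows from Lemma \ref{flow} and \eqref{radial}. For $\alpha_j$ and $\gamma_j$, properties (M2) and (M3) are immediate. A nontrivial step of $P$ decreases $s$ by $1$ while $\|y\|$ grows by at most $1$. It replaces $y$ by a convex combination of $y$ and $g_k(y)$, and $g_k(y)-y\in\ker p_{n-1}$. This gives (M2) and (M3) for $\beta_j$.

We shall have to compose arbitrarily many of the maps $T_n=\pi_nQ_n$. The next lemma shows that $T_n$ halves the distance between two points, up to an error which measures how far $p_n$ sees them from being proportional.

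\begin{lemma}\label{damping}
Let $n\ge1$, $u,u'\in X$, $\tau\in[0,1]$ and $c=p_n(u'-\tau u)$. Then
$$\|T_nu-T_nu'\|\le\tfrac12\|u-u'\|+400\Lambda(c+1).$$
\end{lemma}

\begin{proof}
Put $\Delta=\|u-u'\|$. Write
$$\alpha_0u=y+se_n,\qquad (z,\sigma)=R_0(y,s),\qquad r=\kappa(\sigma-1)_+,$$
so that $T_nu=\rad(z,r)=\theta z$. We use primes for the data of $u'$. We have $\|y-y'\|\le7\Delta$ and $|s-s'|\le6\Delta$. Lemma \ref{flow} gives
\begin{equation}\label{end}
|z-z'|+|\sigma-\sigma'|\le\Lambda\big(|y-y'|+6\Delta+1\big)\le\Lambda(13A\Delta+1).
\end{equation}
In particular $|r-r'|\le\eps\Delta+1$. If $rr'=0$, then $\|T_nu-T_nu'\|\le|r-r'|$ and we are done.

Otherwise $\sigma,\sigma'>1$. As the points $(z,\sigma)$ and $(z',\sigma')$ are terminal, $z$ and $z'$ lie in $F_0^n\subset E_n$. So $\|z-z'\|\le2p_n(z-z')\le2|z-z'|/A$. The first inequality in \eqref{end} and the definition of $|\cdot|$ now give
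$$\|z-z'\|\le2\Lambda\big(p_n(y-y')+9\eps\Delta+\eps\big).$$
By \eqref{radial} and $\|\cdot\|\le\|\cdot\|_{n-1}\le13\|\cdot\|$,
\begin{equation}\label{almost}
\|T_nu-T_nu'\|\le52\Lambda\big(\theta\,p_n(y-y')+9\eps\Delta+\eps\big)+\eps\Delta+1 .
\end{equation}

It remains to estimate $\theta\,p_n(y-y')$. Since $y'-\tau y=\pi_n(u'-\tau u)$ and $|h_n|\le6p_n$,
$$p_n(y-y')\le7c+(1-\tau)p_n(y).$$
At most $s$ steps lead from $y$ to $z$, so $p_n(y-z)\le3\lambda s/A=\eps s$. Also $\theta p_n(z)\le\|\theta z\|_{n-1}\le r\le\eps s$. Thus $\theta p_n(y)\le2\eps s$. Finally $s\le|h_n(u)|$, and so
$$(1-\tau)s\le|h_n(u-u')|+|h_n(u'-\tau u)|\le6\Delta+6c .$$
Altogether $\theta\,p_n(y-y')\le7c+12\eps(\Delta+c)$. Substituting this into \eqref{almost}, we obtain the bound $1093\Lambda\eps\Delta+400\Lambda(c+1)$, and $1093\Lambda\eps\le\frac12$.
\end{proof}

\begin{theorem}\label{main}
For every $\lambda\ge1$ there is a constant $K(\lambda)$ such that every $(a,b)$-net in a separable, coherently $\lambda$-approximable Banach space has a $K(\lambda)\frac ba$-retractional basis.
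\end{theorem}

\begin{proof}
By Proposition \ref{finite} we may assume that $X$ is infinite dimensional. The renorming made above costs a factor depending only on $\lambda$. By Proposition \ref{discrete} it is enough to find an $L$-chain with $L$ depending only on $\lambda$.

Fix $n\ge0$. We descend from $D_{n+1}$ to $D_n+H_{n+1}e_{n+1}$ in small steps. Take a large integer $J$. Given $u+te_{n+1}\in D_{n+1}$ with $u\in Y_{n+1}$, keep $t$ fixed and apply to $u$ the maps
$$\alpha_J,\dots,\alpha_0,\quad\beta_J,\dots,\beta_0,\quad\gamma_J,\dots,\gamma_0$$
of stage $n$, in this order. This replaces $u$ by $Q_nu\in D_n$. After that, replace $t$ by $\max\{t,H_{n+1}-j\}$ for $j=J,\dots,0$.

We never leave $D_{n+1}$. Indeed, each slice of $D_{n+1}$ at a fixed height $t$ is a $\|\cdot\|_n$-ball, centred at $0$, in a subspace which contains $E_n$. By (M2) it is invariant under the first three families. When $t$ is increased, the radius of the slice does not decrease, and $Q_nu\in E_n$ lies in every $F^{n+1}_k$.

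Each step preserves the conditions achieved by the previous steps. So it is a retraction of the current set onto a subset, and for $J$ large it moves points by at most $2$. The last set is $D_n+H_{n+1}e_{n+1}$. By (M1), the composition of any initial run of steps is $K_1$-coarse on $D_{n+1}$, where $K_1$ depends only on $\lambda$.

After translation by $-v_{n+1}$, these sets interpolate between $C_n$ and $C_{n+1}$. Listing them for $n=0,1,2,\dots$ we get relatively compact sets $\{0\}=S_0\subset S_1\subset\cdots$ with dense union $S$, and a retraction of each $S_{j+1}$ onto $S_j$. Define $\Phi_j:S\to S_j$ by composing these retractions. Then $\Phi_i\Phi_j=\Phi_{\min(i,j)}$ and $\|\Phi_{j+1}x-\Phi_jx\|\le2$.

If $C_{n-1}\subset S_j\subset C_n$, then $\Phi_j$ is the retraction $\Psi_n$ of $S$ onto $C_n$ followed by a $K_1$-coarse map. So it only remains to bound the coarse constants of the maps $\Psi_n$, $n\ge1$.

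Let $x,x'\in C_M$ with $M>n$. Put
$$u_M=\pi_M(x+v_M),\qquad u_m=T_mu_{m+1}\quad(n<m<M),$$
and define $u_m'$ from $x'$ in the same way. By construction $\Psi_nx=Q_nu_{n+1}-v_n$.

Let $n<m<M$. We use (M3), together with the facts that $e_l\in\ker p_{l-1}$ and that the seminorms $p_l$ increase. They provide $\Theta,\Theta'\in[0,1]$ with
$$u_{m+1}-\Theta(x+v_M)\in\ker p_m,\qquad u'_{m+1}-\Theta'(x'+v_M)\in\ker p_m .$$
By symmetry suppose that $\Theta'\le\Theta$, and choose $\tau\in[0,1]$ with $\Theta'=\tau\Theta$. Then
$$p_m(u'_{m+1}-\tau u_{m+1})=\Theta'p_m(x'-x)\le\|x-x'\| .$$
Lemma \ref{damping} therefore gives
$$\|u_m-u_m'\|\le\tfrac12\|u_{m+1}-u'_{m+1}\|+400\Lambda(\|x-x'\|+1).$$
Since $\|u_M-u_M'\|\le7\|x-x'\|$, downward induction yields
$$\|u_{n+1}-u'_{n+1}\|\le800\Lambda(\|x-x'\|+1).$$
As $Q_n$ is coarse with a constant depending only on $\lambda$, so is $\Psi_n$.
\end{proof}

We now combine Theorem \ref{main} with Proposition \ref{examples}. Recall that the natural projections of an FDD commute. Recall also that, by Casazza and Kalton \cite{CK90}, a separable space with the metric approximation property has the commuting metric approximation property.

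\begin{corollary}\label{cormain}
Let $N$ be an $(a,b)$-net in a separable Banach space $X$. In each of the following cases $N$ has a $K\frac ba$-retractional basis, and hence $\F(N)$ has a retractional Schauder basis with constant at most $K\frac ba$.
\begin{enumerate}
\item $X$ is reflexive, or $X$ is a dual space, or $X^*$ is separable, or $X$ has the metric approximation property. Here $K$ is an absolute constant.
\item The identity of $X$ is the pointwise limit of commuting compact operators of norm at most $\lambda$, as happens when $X$ has an FDD with constant $\lambda$. Here $K$ depends only on $\lambda$.
\end{enumerate}
\end{corollary}

Coherence was needed only for stacking the cones. A single cone gives the following characterization.

\begin{theorem}\label{general}
Let $N$ be a net in a separable Banach space $X$. Then $\F(N)$ has the BAP if and only if there are a constant $K$ and finite sets $N_1\subset N_2\subset\cdots$, with union $N$, such that each $N_j$ is a $K$-Lipschitz retract of $N$.
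\end{theorem}

\begin{proof}
The linearizations of such retractions witness the BAP. For the converse we may assume that $X$ is infinite dimensional, by Proposition \ref{finite}. We may also assume that $N$ is an $(a,1)$-net containing $0$. Suppose that $\F(N)$ has the $\lambda$-BAP.

We first check that $X$ is coarsely $\lambda$-approximable, which is essentially in \cite{Kal12}. Let $\delta:N\to\F(N)$ be the canonical embedding, and let $B:\F(N)\to X$ be the contraction with $B\delta(x)=x$. Choose $\nu:X\to N$ with $\|\nu x-x\|\le1$. Given a finite dimensional $F\subset X$ and $R>0$, take a finite set $G\subset N$ which comes within $2$ of every point of $RB_F$. Take a finite rank operator $T$ on $\F(N)$ with $\|T\|\le\lambda$ and $\|T\delta(x)-\delta(x)\|\le1$ for $x\in G$. Then
$$g(x)=R^{-1}BT\delta(\nu(Rx))$$
has totally bounded range on $B_X$. It satisfies (A1) for the norm, and (A2), with error $6\lambda/R$.

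Now let $G$ be any nonempty finite subset of $N$. Choose $e\in X$ and $h\in X^*$ of norm one with $h(e)=1$ and $h|_G=0$. Put $Y=\ker h$ and $\pi=I-h\otimes e$. Choose an integer $H\ge1+\max_{x\in G}\|x\|$ and let $F_H=\lspan G$. Apply Lemma \ref{normal} repeatedly, composing each map with $\pi$. We obtain subspaces $F_H\subset\dots\subset F_0\subset Y$ and maps $g_k$ which satisfy \eqref{hyp} for the norm $\|\cdot\|$, with $2\lambda$ in place of $\lambda$.

Define $\alpha_0,\beta_0,\gamma_0$ as before, using $\|\cdot\|$ and $\kappa=1$. Their composition retracts $X$ onto the relatively compact set
$$D=\{y+se:\ 0\le s\le H,\ y\in F_{\lfloor s\rfloor},\ \|y\|\le(s-1)_+\}\supset G+He .$$
After a translation we have an $L$-coarse retraction $Q$ of $X$ onto a relatively compact set $C\supset G$, where $L\ge1$ depends only on $\lambda$.

Take a finite set $G'$, with $G\subset G'\subset N$, such that every point of $C$ is within $2$ of $G'$ and every point of $G'$ is within $1$ of $C$. Define $\varphi:N\to G'$ as the identity on $G'$, and let $\varphi(x)$ be within $2$ of $Qx$ elsewhere. Then $\|\varphi(x)-Qx\|\le2L+1$ for all $x\in N$. So $\varphi$ is a $7L$-coarse retraction, and hence it is $7L(1+1/a)$-Lipschitz. As $G$ was arbitrary, the sets $N_j$ can be chosen inductively.
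\end{proof}

\begin{remark}\label{open}
Some assumption on $X$ is necessary in Theorem \ref{main}. By \cite{OAI26} there is a countable uniformly discrete space $M$ such that $X=\F(M)$ fails the BAP. Extend the canonical copy of $M$ to a net $N$ of $X$. The operator $B:\F(N)\to X$ is a left inverse of the inclusion $\F(M)\subset\F(N)$. So $\F(N)$ fails the BAP, and $N$ has no retractional basis.

We do not know whether the BAP of $\F(N)$, or even that of $X$, already implies that $N$ has a retractional basis. Theorem \ref{general} provides the retractions, but without coherence we have no uniform bound on their compositions.
\end{remark}

\end{document}
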